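\documentclass[12pt,fleqn]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\begin{document}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{Table}[definition]{Table}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}
{~\hspace{\fill}~$\Box$\endtrivlist}

\title{Semistable pencils with four singular fibres in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beauville conjectured and Tan proved that a non-isotrivial complex semistable
fibration of genus $\geq 2$ over the projective line has at least five singular
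fibres. This bound fails in every characteristic $p>0$. The sets of four points
which carry the singular fibres of a semistable fibration are determined: they
are the sets whose cross ratio is algebraic over $\mathbb{F}_p$. Each of them
occurs for explicit pencils of hyperelliptic Mumford curves of unbounded genus.
The converse uses real multiplication, the ampleness of a Hodge bundle and
Frobenius descent. Over $\overline{\mathbb{F}}_p$ the Jacobians of all fibrations
with four singular fibres are described up to isogeny.\footnote{MSC2020: 14D06,
14G17, 11G09, 14K15. Keywords: Semistable fibrations, Mumford curves, Abelian
varieties over function fields, Drinfeld modular curves, Kodaira--Spencer map}
\end{abstract}

\section*{\rm Introduction}
Let $k$ be an algebraically closed field. A {\it semistable fibration} is a
morphism $f:X\rightarrow\mathbb{P}^1_k$ from a smooth projective surface whose
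fibres are connected nodal curves without $(-1)$-curves, and whose generic fibre
is smooth of genus $g\geq 2$. Let $\Sigma(f)\subset\mathbb{P}^1(k)$ denote the set
of points with a singular fibre. L.~Szpiro asked how small $\Sigma(f)$ can be for
a non-isotrivial $f$. For $k=\mathbb{C}$, A.~Beauville \cite{B1} proved
$\#\Sigma(f)\geq 4$ and conjectured $\#\Sigma(f)\geq 5$. His conjecture is a
theorem of S.-L.~Tan \cite{T}. In genus 1 the value 4 does occur, for six families
\cite{B2}. So only finitely many cross ratios arise over $\mathbb{C}$.\\

{\it Our subject is the same problem for a field $k$ of characteristic $p>0$.}\\
Szpiro \cite{Sz} obtained $\#\Sigma(f)\geq 3$ and K.V.~Nguyen \cite{N} improved
this to $\#\Sigma(f)\geq 4$. Tan's proof of the bound 5 rests on the Miyaoka
inequality, which is not available here. Two questions remain. Is the minimum 4 or
5? And if it is 4, which sets of four points occur? The answer to both is
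Theorem \ref{main}:\\

\noindent{\it A set $\Sigma\subset\mathbb{P}^1(k)$ of four points equals
$\Sigma(f)$ for some semistable fibration $f$ if and only if its cross ratio is
algebraic over $\mathbb{F}_p$. In that case it does so for fibrations of
arbitrarily large genus.}\\

The examples have a short equation. Let $P(u)$ be a monic cubic with three
distinct roots in $\mathbb{F}_q$. In \S\ref{s1} we prove:\\

\noindent{\it The curves $(u-x)(u-x^q)(u-t)=P(u)$, with $t\in\mathbb{P}^1$, form a
family of stable curves of genus $q$. The singular members lie over $\infty$ and
over the roots of $P$. The logarithmic Kodaira--Spencer map of the Jacobian is an
isomorphism.}\\

The generic member is a Mumford curve at each of the four places. For odd $p$ its
quotients give examples in every genus $g\geq2$ such that one of $2g\pm1$,
$4g\pm1$, $4g\pm3$ is a power of $p$.

The generic member is also the Drinfeld modular curve $X_0(P)$ (Lemma
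\ref{drinfeld}). The genus and the reductions of that curve are known from the
work of V.G.~Drinfeld and E.-U.~Gekeler \cite{D,G1,G2}, and the existence half of
Theorem \ref{main} could be read off from there. We have not seen this consequence
drawn, and our proof is direct (see Remarks \ref{compare}).

The main work is the converse. There the genus is arbitrary, the field of
definition is arbitrary, and the Kodaira--Spencer map may vanish. In \S\ref{s2} we
pass to an abelian variety with four bad places and show that its monodromy is a
sum of representations of dimension two. In \S\ref{s3} a trace formula modulo $p$
shows that a suitable isogenous variety has an ample Hodge bundle. In \S\ref{s4}
this is shown to force the cross ratio to be a $p^n$th power for all $n$ in a
finitely generated field. Finally \S\ref{s5} gives a counterpart of the
classification \cite{B2} (Theorem \ref{modular}):\\

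\noindent{\it Let $k=\overline{\mathbb{F}}_p$ and $\#\Sigma(f)=4$. Then the
Jacobian of $f$ is isogenous to the product of a constant abelian variety and of
factors of the Jacobian of one of the above pencils.}\\

We do not determine all pairs $(g,p)$ for which four singular fibres occur.\\

From now on $k$ has characteristic $p>0$, $\ell\neq p$ is a prime and $t$ is the
coordinate on the base. For an abelian variety $A$ we write
$V(A)=T_\ell(A)\otimes\overline{\mathbb{Q}}_\ell$. We use the following facts from
\cite{SGA7}, Exp.~IX. Good reduction, semistable reduction and the toric rank $r$
at a place can be read from $V(A)$. At a semistable place inertia acts tamely, a
generator $\gamma$ satisfies $(\gamma-1)^2=0$, and $\gamma-1$ has rank $r$. If the
reduction is a split torus, then $\ker(\gamma-1)={\rm im}(\gamma-1)$. In that case
the decomposition group acts on this subspace by the cyclotomic character, and
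trivially on the quotient. An everywhere semistable $A$ over the function field of
a projective line extends uniquely to a semi-abelian scheme $\mathcal{A}$. The
dual of ${\rm Lie}(\mathcal{A})$ is the {\it Hodge bundle} $\omega_A$.

\section{\rm The pencil $(u-x)(u-x^q)(u-t)=P(u)$}\label{s1}

Let $q\geq3$ be a power of $p$ and let $c_1,c_2,c_3\in\mathbb{F}_q$ be distinct.
Put $P(u)=(u-c_1)(u-c_2)(u-c_3)$ and $\Sigma=\{c_1,c_2,c_3,\infty\}$. The
polynomial
\[F=(u-x)(u-x^q)(u-t)-P(u)\]
has degrees $q+1,\,2,\,1$ in $x,\,u,\,t$. It defines a surface
$Z\subset\mathbb{P}^1\times\mathbb{P}^1\times\mathbb{P}^1$. The fibres $Z_t$ are
connected curves of bidegree $(q+1,2)$, so they have arithmetic genus $q$.

\subsection{\rm The fibres}

\begin{proposition}\label{fibres}
For $t\notin\Sigma$ the curve $Z_t$ is smooth and hyperelliptic. For $t\in\Sigma$
it consists of two smooth rational curves which meet transversally in $q+1$
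points.
\end{proposition}

\begin{proof}
Let $t\neq\infty$. The coefficient of $u^2$ in $F$ is $c_1+c_2+c_3-t-x-x^q$. As a
form of degree $q+1$ in $x$ it has only simple zeros. The coefficient of $x^{q+1}$
is $u-t$, which as a form of degree 2 in $u$ has only simple zeros. Hence $Z_t$ is
smooth along the lines $u=\infty$ and $x=\infty$.

Suppose that $t\notin\Sigma$ and that $(x,u)$ is an affine singular point. From
$F_x=-(u-x^q)(u-t)=0$ and $F=0$ we get $P(u)=0$. So $u=c_i\neq t$, and thus
$x^q=c_i$. Since $c_i\in\mathbb{F}_q$, also $x=c_i$. But then
$F_u=-P'(c_i)\neq0$. Hence $Z_t$ is smooth. The function $x$ has degree 2 on it.

For $t=c_1$ one has $F=(u-c_1)H$, where
\[H=(c_2+c_3-x-x^q)\,u+x^{q+1}-c_2c_3 .\]
A common zero of the two coefficients would satisfy $\{x,x^q\}=\{c_2,c_3\}$, which
is impossible. So $H=0$ is the graph of a map of degree $q+1$. It meets the line
$u=c_1$ at the $q+1$ simple roots of $(c_1-x)^{q+1}=P'(c_1)$. The cases
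$t=c_2,c_3$ follow by symmetry.

Finally, $Z_\infty$ is the union of the graphs $u=x$ and $u=x^q$. These meet
transversally at the points of $\mathbb{P}^1(\mathbb{F}_q)$.
\end{proof}

Thus $Z\rightarrow\mathbb{P}^1$ is a family of stable curves, and $Z$ has at most
singularities of type $A_n$. Let $X_{q,P}$ be the minimal resolution of $Z$. It is
a rational surface, since $t$ is a rational function of $x$ and $u$.

\begin{corollary}\label{existence}
The morphism $f:X_{q,P}\rightarrow\mathbb{P}^1$ is a semistable fibration of genus
$q$ with $\Sigma(f)=\Sigma$.
\end{corollary}

\subsection{\rm The invariants}

\begin{proposition}\label{invariants}
Let $\omega_f$ be the relative dualizing sheaf of
$f:X_{q,P}\rightarrow\mathbb{P}^1$ and put $\omega=f_*\omega_f$. Then
$\omega\cong\mathcal{O}(1)^{q}$ and $\omega_f^2=4(q-1)$. The Kodaira--Spencer map
$\omega\rightarrow\omega^\vee\otimes\Omega^1_{\mathbb{P}^1}(\log\Sigma)$ is an
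isomorphism.
\end{proposition}

\begin{proof}
The resolution is crepant, so we may compute on $Z$. By adjunction $\omega_f$ is
the restriction of $\mathcal{O}(q-1,0,1)$. This gives $\omega_f^2=4(q-1)$. The
sheaf $\mathcal{O}(-2,-2)$ on $\mathbb{P}^1\times\mathbb{P}^1$ has $H^0=H^1=0$,
and so $\omega=H^0(\mathbb{P}^1,\mathcal{O}(q-1))\otimes\mathcal{O}(1)$.

Source and target of the Kodaira--Spencer map are therefore both
$\mathcal{O}(1)^q$, and it suffices to check one fibre. At $t=c_1$ the Jacobian is
totally degenerate. The map is then the logarithmic differential of the period
matrix (\cite{F-C}, III \S9). So its residue is the monodromy pairing modulo $p$.
At the nodes of $Z_{c_1}$ one has $F_t=-P'(c_1)\neq0$, so all nodes have thickness
1. Hence the monodromy pairing is the standard form on the cycles of the graph with
two vertices and $q+1$ edges (\cite{SGA7}, IX \S12). Its discriminant $q+1$ is
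prime to $p$.
\end{proof}

\begin{remark}{\rm
In particular, the pencil is not a Frobenius pull-back. With $s=\#\Sigma(f)$ it
gives equality in both $\deg f_*\omega_f\leq\frac g2(s-2)$ and
$\omega_f^2\leq(2g-2)(s-2)$. Over $\mathbb{C}$ both inequalities are strict for
$g\geq2$, $s>0$, and this is how \cite{T} excludes $s=4$.}
\end{remark}

\subsection{\rm Quotients of smaller genus}

\begin{proposition}\label{quotients}
Let $p$ be odd and $g\geq2$. Suppose that $q\in\{2g\pm1,\,4g\pm1,\,4g\pm3\}$. Then
there is a semistable fibration $f$ of genus $g$ with $\Sigma(f)=\Sigma$.
\end{proposition}

\begin{proof}
Let $C$ be the generic fibre of $X_{q,P}$. Translate $x,u,t$ by one of the $c_i$,
so that $P=u(u^2-au+b)$ with $b(a^2-4b)\neq0$. Put $y=x^q$. Taking the
discriminant of $F$ with respect to $u$ gives the following equation for $C$:
\[Y^2=\Delta:=(x-y)^2t^2-2\bigl((x+y)(xy+b)-2axy\bigr)t+(xy-b)^2 .\]
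The involution $x\mapsto b/x$ multiplies $\Delta$ by $b^2/(xy)^2$. Its two lifts
$Y\mapsto\pm bY/x^{q+1}$ are involutions of $C$.

At the two points with $x^2=b$ one has $y=\varepsilon x$, with the same sign
$\varepsilon$ at both. There $\Delta$ equals $-4b(2x-a)t$ or $4b(t^2-at+b)$, so it
is not zero. Hence one lift has four fixed points and the other has none. The two
quotients have genus $\frac{q-1}2$ and $\frac{q+1}2$.

The involutions of the $x$-line obtained from $c_1,c_2,c_3$ permute $\Sigma$ as
the three double transpositions. So their lifts generate a group
$(\mathbb{Z}/2)^3$. It has four subgroups of order 4 which avoid the hyperelliptic
involution. Let $j$ be the number of involutions with fixed points in such a
subgroup. The quotient has genus $\frac{q+3-2j}4$. Two of the three lifts can be
chosen freely, so both values of $j\in\{0,1,2,3\}$ for which this is an integer do
occur. We have now found a quotient of $C$ of genus $g$ for each $q$ in the
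statement.

The automorphisms extend to the stable model $Z$. The quotient of $Z$ is a family
of nodal curves, smooth outside $\Sigma$ (\cite{Liu}, Prop.~10.3.48). Over
$\Sigma$ all its components are rational. So the minimal regular model is
semistable and is singular precisely over $\Sigma$.
\end{proof}

\begin{Table}{\rm
Characteristics in which \ref{existence} and \ref{quotients} give four singular
fibres.
\begin{center}
\begin{tabular}{|c|l|}\hline
$g$ & $p$\\ \hline
2 & $3,\ 5,\ 7,\ 11$\\
3 & $3,\ 5,\ 7,\ 11,\ 13$\\
4 & $2,\ 3,\ 7,\ 13,\ 17,\ 19$\\
5 & $3,\ 5,\ 11,\ 17,\ 19,\ 23$\\
6 & $3,\ 5,\ 11,\ 13,\ 23$\\ \hline
\end{tabular}
\end{center}}
\end{Table}

\section{\rm Abelian varieties with four bad places}\label{s2}

\subsection{\rm From curves to abelian varieties}
In characteristic $p$ the Jacobian of a fibration with singular fibres can be
isogenous to a constant variety. We therefore allow a covering of the fibration.

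\begin{lemma}\label{passage}
Let $f$ be a semistable fibration with $\Sigma(f)\neq\emptyset$. Then there is a
simple abelian variety $A$ over $k(t)$ with trivial $k(t)/k$-trace, semistable
everywhere and with good reduction outside $\Sigma(f)$.
\end{lemma}

\begin{proof}
Suppose that the dual graph of some fibre has a cycle. Then a simple factor of the
Jacobian has positive toric rank at that place, and this factor has the required
properties.

Otherwise all fibres are of compact type. Choose a prime $r\nmid p(2g-2)$. The
sheaf $R^1f_*\mathbb{Z}/r$ is locally constant on $\mathbb{P}^1$, hence constant.
A fibre has intersection number $2g-2$ with the canonical class, so
$H^2(\mathbb{P}^1,\mathbb{Z}/r)\rightarrow H^2(X,\mathbb{Z}/r)$ is injective. By
the Leray spectral sequence, every \'etale $\mathbb{Z}/r$-covering of a fibre
extends to $X$.

Take a singular fibre and a node on it. Since there are no $(-1)$-curves, both
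sides of the node have positive genus. Choose a covering of the fibre which is
connected over both sides, and extend it to $X'\rightarrow X$. The fibres of $X'$
are connected and nodal, and they are smooth outside $\Sigma(f)$. One of them has
a cycle in its dual graph. Now apply the first argument to $X'$.
\end{proof}

\begin{lemma}\label{euler}
Let $A\neq0$ be an everywhere semistable abelian variety over $k(t)$ with trivial
trace. Then $A$ has at least four bad places. Suppose that it has exactly four,
and let $j$ be the inclusion of their complement in $\mathbb{P}^1$. Then the
reduction is a torus at each of them, and
$H^i(\mathbb{P}^1,j_*V(A)^\vee)=0$ for all $i$.
\end{lemma}

\begin{proof}
Put $n=\dim A$. By the Lang--N\'eron theorem $V(A)$ has no invariants. Since
$V(A)$ is self-dual, $H^0=H^2=0$. The ramification is tame. So the
Grothendieck--Ogg--Shafarevich formula gives $\dim H^1=\sum_c r_c-4n$, where
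$r_c\leq n$ is the toric rank at $c$. All the assertions follow.
\end{proof}

Together the two lemmas give the bound $\#\Sigma(f)\geq4$ of \cite{N}.

\subsection{\rm The monodromy}

\begin{definition}\label{fourpoint}{\rm
Let $K$ be a field which is finitely generated over $\mathbb{F}_p$. An abelian
variety $A$ over $K(t)$ is {\it of four-point type} if:
\begin{enumerate}
\item[(i)] $A$ is simple over $\overline K(t)$, and all its endomorphisms over
$\overline K(t)$ are defined over $K(t)$;
\item[(ii)] $A$ has good reduction outside a set $\Sigma$ of four points of
$\mathbb{P}^1(K)$;
\item[(iii)] the reduction at each point of $\Sigma$ is a split torus.
\end{enumerate}
We write $E$ for the centre of ${\rm End}(A)\otimes\mathbb{Q}$. It is a number
field.}
\end{definition}

Condition (iii) implies that the trace is trivial. Conversely, by Lemma
\ref{euler}, a simple semistable abelian variety over $k(t)$ with trivial trace
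and four bad places comes from one of four-point type, for a suitable
$K\subset k$.

We use the theorem of Zarhin and Mori (see \cite{Z}). For abelian varieties over a
finitely generated field of characteristic $p$, the Galois modules $V(A)$ are
semisimple, and
${\rm Hom}(A,B)\otimes\overline{\mathbb{Q}}_\ell={\rm Hom}_{\rm Gal}(V(A),V(B))$.

\begin{proposition}\label{ranktwo}
Let $A$ be of four-point type. Then
$V(A)=\bigoplus_\sigma L_\sigma\otimes M_\sigma$, where $\sigma$ runs over the
embeddings $E\rightarrow\overline{\mathbb{Q}}_\ell$ and $E$ acts on the summand
with index $\sigma$ through $\sigma$. The Galois group of $K(t)$ acts trivially on
$M_\sigma$. The representation $L_\sigma$ has dimension two, is geometrically
irreducible and has the cyclotomic character as its determinant.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Galois group of $K(t)$ and let $\Pi_0$ be that of
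$\overline K(t)$. As $\Pi_0$ is normal in $\Pi$, it acts semisimply on $V=V(A)$.
The action is tame. So its image is topologically generated by inertia generators
$\gamma_1,\dots,\gamma_4$ with $\gamma_1\gamma_2\gamma_3\gamma_4=1$ (\cite{SGA1},
XIII 2.12). Put $N_i=\gamma_i-1$. From $N_i^2=0$ one gets
\[\gamma_i\gamma_j+(\gamma_i\gamma_j)^{-1}=2+N_iN_j+N_jN_i ,\]
and this element commutes with $\gamma_i$ and $\gamma_j$.

For $(i,j)=(1,2)$ it equals the element for $(3,4)$, so it is central. The same
holds for $(2,3)$, which is paired with $(4,1)$. It also holds for $(1,3)$, by the
relation $\gamma_1\gamma_3\cdot(\gamma_3^{-1}\gamma_2\gamma_3)\gamma_4=1$. Hence on
an irreducible $\Pi_0$-submodule $L$ the operators $N_1,N_2,N_3$ have square zero
and anticommute up to scalars. They generate an algebra of dimension $\leq8$, and
Burnside's theorem gives $\dim L\leq2$. If $\dim L=1$, then $L$ is trivial, which
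Lemma \ref{euler} excludes. So $\dim L=2$.

Let $I\subset D\subset\Pi$ be the inertia and decomposition group at a point of
$\Sigma$. Every such $L$ has $L^I\neq0$. So the algebra ${\rm End}_{\Pi_0}(V)$ acts
faithfully on $V^I$. The group $D$ acts on $V^I$ by scalars, and therefore it
centralizes ${\rm End}_{\Pi_0}(V)$. Since $\Pi=\Pi_0D$, we find
\[{\rm End}_{\Pi_0}(V)={\rm End}_\Pi(V)=
{\rm End}(A)\otimes\overline{\mathbb{Q}}_\ell .\]
This gives the decomposition of $V$.

The character $\det L_\sigma$ is trivial on $\Pi_0$, because the $\gamma_i$ are
unipotent. As $\dim V^I=\frac12\dim V$, each $L_\sigma^I$ is a line. The group $D$
acts on this line by the cyclotomic character and trivially on the quotient. This
determines $\det L_\sigma$.
\end{proof}

The bound $\dim L\leq2$ is a known case of the Deligne--Simpson problem; compare
\cite{C-S}.

\section{\rm The Hodge bundle}\label{s3}

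Every variety of four-point type is isogenous to one on which the ring of integers
$\mathcal{O}_E$ acts. The same ring then acts on the dual variety, which is again
of four-point type.

\begin{proposition}\label{ample}
Let $A$ be of four-point type with $\mathcal{O}_E\subset{\rm End}(A)$. Then
$\omega_A$ is ample.
\end{proposition}

{\it We will show that a summand of degree $\leq0$ makes all Frobenius traces
congruent to $1$ modulo a prime above $p$. The trace formula forbids this.}

\begin{proof}
Suppose that $\omega_A$ is not ample.\\

\noindent(a). {\it There are a prime $\mathfrak{p}\mid p$ of $\mathcal{O}_E$ and a
nowhere vanishing section $\xi$ of $\mathfrak{g}={\rm Lie}(\mathcal{A})$ over
$\mathbb{P}^1_{\overline K}$ with $\xi^{[p]}=\xi$ and $\mathfrak{p}\xi=0$.}

The $p$-operation is a linear map
${\rm Frob}^*\mathfrak{g}\rightarrow\mathfrak{g}$. It is bijective at the points
of $\Sigma$, where the fibre is a torus. Hence it is injective. Write
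$\mathfrak{g}$ as a sum of line bundles and let $d\geq0$ be the largest degree.
Then $\mathcal{O}(pd)$ embeds in $\mathfrak{g}$, and so $d=0$. (This slope argument
also appears in \cite{R}.) Consequently $H^0(\mathfrak{g})\neq0$ and non-zero
sections vanish nowhere.

The $p$-operation is an injective $p$-linear map on $H^0(\mathfrak{g})$. Its fixed
vectors therefore form a non-zero finite $\mathcal{O}_E/p$-module. Take for $\xi$
a non-zero element of this module which is killed by a maximal ideal.\\

Enlarge $K$ so that $\xi$ is defined over $K$. Spread $\mathcal{A}$, the action of
$\mathcal{O}_E$, the four split tori and $\xi$ out over a regular finitely
generated subring of $K$ with fraction field $K$. Then specialize to a closed
point, with residue field $\mathbb{F}_q$. We obtain a semi-abelian scheme over
$\mathbb{P}^1_{\mathbb{F}_q}$. It has four split tori as fibres over rational
points, and its other fibres are abelian. The section $\xi$ still vanishes
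nowhere. Let $z$ be one of the remaining $q-3$ rational points. Let $\pi_z$ and
$\pi_z'=q/\pi_z$ be the Frobenius and Verschiebung endomorphisms of the fibre
$A_z$.\\

\noindent(b). {\it The endomorphism $a_z=\pi_z+\pi_z'$ lies in $\mathcal{O}_E$, and
$a_z\equiv1\bmod\mathfrak{p}$.}

Identify $V(A_z)$ with $V(A)$. Then $\pi_z$ is the image of an element of the
Galois group of $K(t)$. By Proposition \ref{ranktwo} it acts through the
$L_\sigma$, with determinant $q$ on each. By the Cayley--Hamilton theorem $a_z$
acts on $L_\sigma\otimes M_\sigma$ as the scalar ${\rm tr}(\pi_z|L_\sigma)$. So
$a_z$ lies both in $E\otimes\overline{\mathbb{Q}}_\ell$ and in ${\rm End}(A_z)$.
Since ${\rm End}(A_z)\otimes\overline{\mathbb{Q}}_\ell$ acts faithfully on
$V(A_z)$, it follows that $a_z\in\mathcal{O}_E$.

The vector $\xi(z)$ spans the Lie algebra of a subgroup $\mu_p\subset A_z$ defined
over $\mathbb{F}_q$. On $\mu_p$ the Frobenius is zero and the Verschiebung is the
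identity. Hence $a_z\xi(z)=\xi(z)$. The annihilator of $\xi(z)$ in $\mathcal{O}_E$
is $\mathfrak{p}$, and the congruence follows.\\

\noindent(c). {\it One has $4+\sum_z a_z=0$.}

Lemma \ref{euler} applies to the specialized variety over
$\overline{\mathbb{F}}_q(t)$. So the sheaf $j_*V^\vee$ has no cohomology, and
neither has its $\sigma$-part. Put $m=\dim M_\sigma$. The trace of Frobenius on the
stalk of the $\sigma$-part at $z$ is $m\,\sigma(a_z)$. At each of the four bad
points the stalk has dimension $m$, and Frobenius acts trivially because the torus
is split. The Grothendieck trace formula gives $m\,\sigma(4+\sum_za_z)=0$.\\

Now (b) and (c) yield $0\equiv4+(q-3)\equiv1\bmod\mathfrak{p}$. This is a
contradiction.
\end{proof}

\section{\rm The cross ratio}\label{s4}

\begin{proposition}\label{descent}
Let $K$ be finitely generated over $\mathbb{F}_p$ and let
$\lambda\in K\setminus\{0,1\}$. Let $B\neq0$ be a principally polarized abelian
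variety over $L=K(t)$, semistable everywhere and with good reduction outside
$\Sigma=\{0,1,\lambda,\infty\}$. If $\omega_B$ is ample, then $\lambda$ is
algebraic over $\mathbb{F}_p$.
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the sheaf of those derivations of
$\mathcal{O}_{\mathbb{P}^1_K}$ over $\mathbb{F}_p$ which preserve the ideal of
$\Sigma$. The $K$-linear ones form the logarithmic tangent bundle, which is
$\mathcal{O}(-2)$. So there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\mathcal{O}(-2)\longrightarrow\mathcal{T}\longrightarrow
{\rm Der}(K)\otimes_K\mathcal{O}\longrightarrow0 .
\end{equation}
By \cite{F-C}, IV.5.7, the classifying map of $B$ extends to a morphism from
$\mathbb{P}^1_K$ to a toroidal compactification of the moduli stack. Moreover the
logarithmic cotangent bundle of that compactification is the symmetric square of
the Hodge bundle. Hence the differential of the classifying map is a homomorphism
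\[\kappa:\mathcal{T}\longrightarrow\omega_B^\vee\otimes\omega_B^\vee .\]
By ampleness the target is a sum of line bundles of degree $\leq-2$.\\

\noindent(a). {\it Let $L^p\subset L_1\subset L$ be a subfield. If $\kappa$
vanishes on ${\rm Der}(L/L_1)$, then $B$ descends to a principally polarized
variety $B_1$ over $L_1$.}

Choose a finite Galois extension $L'/L$ over which $B$ has a level $N$ structure,
with $N\geq3$ prime to $p$. Write $L'=L\cdot L_1'$, where $L_1'/L_1$ is Galois with
the same group. The derivations of $L/L_1$ extend to $L'$, and their common kernel
is $L_1'$. By assumption they kill the coordinates of the point of the fine moduli
scheme given by $B$. So this point is rational over $L_1'$. The Galois descent
datum of $B_{L'}$ is defined over $L_1'$ as well, since the scheme of isomorphisms
between two polarized abelian varieties is unramified. This proves (a).

The extension $L/L_1$ is purely inseparable. So $B_1$ has the same reduction types
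as $B$ at corresponding places, and $\omega_B$ is the pull-back of $\omega_{B_1}$.
In particular $\omega_{B_1}$ is ample.\\

\noindent(b). {\it We may assume that $\kappa\neq0$ on $\mathcal{O}(-2)$.}

Otherwise (a) applies with $L_1=K(t^p)$. The variety $B_1$ satisfies the
hypotheses with $\lambda^p$ in place of $\lambda$, and
$\deg\omega_{B_1}=\frac1p\deg\omega_B$. These degrees are positive integers, so the
step can be repeated only finitely often.\\

\noindent(c). {\it If $\kappa\neq0$ on $\mathcal{O}(-2)$, then $\lambda\in K^p$ and
$B$ descends to $K^p(t)$.}

The sheaf $\mathcal{O}(-2)$ has no non-zero map to a line bundle of degree $<-2$.
So some component of $\kappa$ maps it isomorphically onto a summand
$\mathcal{O}(-2)$. This component splits the sequence (\ref{seq}). Hence every
$\partial\in{\rm Der}(K)$ lifts to a global section of $\mathcal{T}$.

Extend $\partial$ to $L$ by $\partial t=0$. A global lift has the form
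$\partial+Q(t)\frac{d}{dt}$ with $\deg Q\leq2$. It preserves $0,1,\infty$, so
$Q=0$. It preserves $\lambda$, so $\partial\lambda=0$. As $\partial$ is arbitrary,
$\lambda\in K^p$. Further $\kappa(\partial)$ is a global section of
$\omega_B^\vee\otimes\omega_B^\vee$ and is therefore zero. These $\partial$ span
${\rm Der}(L/K^p(t))$, so (a) applies.\\

The variety over $K^p(t)$ found in (c) satisfies the hypotheses with the same
$\lambda$. Its Kodaira--Spencer map in the direction of $t$ is still not zero. So
(c) can be applied indefinitely, and $\lambda\in\bigcap_nK^{p^n}$. Since $K$ is
finitely generated, this intersection is a finite field.
\end{proof}

\begin{theorem}\label{main}
For a set $\Sigma\subset\mathbb{P}^1(k)$ of four points the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] The cross ratio of $\Sigma$ is algebraic over $\mathbb{F}_p$.
\item[\rm(ii)] There are semistable fibrations $f$ of arbitrarily large genus with
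$\Sigma(f)=\Sigma$.
\item[\rm(iii)] There is a semistable fibration $f$ with $\Sigma(f)=\Sigma$.
\item[\rm(iv)] There is an abelian variety $A\neq0$ over $k(t)$ with trivial trace,
semistable everywhere and with good reduction outside $\Sigma$.
\end{enumerate}
In particular, the minimal number of singular fibres of a non-isotrivial
semistable fibration is four in every positive characteristic.
\end{theorem}

\begin{proof}
We may take $\Sigma=\{0,1,\lambda,\infty\}$. If (i) holds, then Corollary
\ref{existence} applies to every $q$ with $\lambda\in\mathbb{F}_q$. This gives
(ii), and (iii) follows. Lemma \ref{passage} shows that (iii) implies (iv).

Assume (iv). We may suppose that $A$ is simple. By Lemma \ref{euler} it comes from
a variety of four-point type over some $K(t)$. After an isogeny $\mathcal{O}_E$
acts on $A$ and on its dual $A^\vee$. By Proposition \ref{ample} both have an ample
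Hodge bundle. By Zarhin's trick $B=(A\times A^\vee)^4$ has a principal
polarization (see \cite{Z}). Proposition \ref{descent} now gives (i).

The last assertion follows from (ii) and the bound $\#\Sigma(f)\geq4$.
\end{proof}

\section{\rm The Jacobians are modular}\label{s5}

We return to the notation of \S\ref{s1}. Let $X_0(P)$ be the modular curve over
$\mathbb{F}_q(t)$ which classifies Drinfeld $\mathbb{F}_q[T]$-modules
$\phi_T=t+a\tau+b\tau^2$ of rank two together with a cyclic submodule of order
$P(T)$.

\begin{lemma}\label{drinfeld}
The generic fibre $C$ of $X_{q,P}$ is isomorphic to $X_0(P)$.
\end{lemma}

\begin{proof}
A cyclic submodule of order $P$ consists of an $\mathbb{F}_q$-line in the kernel
of $\phi_T-c_i$ for each $i=1,2,3$. Such a line is given by the $(q-1)$th power
$v_i$ of a generator, subject to
\begin{equation}\label{line}
bv_i^{q+1}+av_i+t-c_i=0 .
\end{equation}
An isomorphism of Drinfeld modules rescales all $v_i$ by the same factor. So the
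ratios of the $v_i$ are rational functions on $X_0(P)$.

Let $(x,u)$ be the generic point of $C$. The polynomial
$(T-x)(T-x^q)(T-t)-P(T)$ has degree $\leq2$ and vanishes at $T=u$. Since
$u^q\neq x^q$, it can be written as
\[(T-u)\bigl(b(T-u^q)+a(T-x^q)\bigr)\]
for unique $a,b$. Here $b\neq0$, because $P(x^q)\neq0$. Substituting $T=c_i$ shows
that $v_i=(c_i-u)/(c_i-x)$ satisfies (\ref{line}). This defines a rational map
$C\rightarrow X_0(P)$.

The point $(v_1:v_2:v_3)$ determines, up to a scalar, the fractional linear map
with $c_i\mapsto v_i$. Hence it determines the zero $u$ and the pole $x$ of that
map, as rational functions of the ratios of the $v_i$. So the map
$C\rightarrow X_0(P)$ is birational.
\end{proof}

\begin{theorem}\label{modular}
Let $k=\overline{\mathbb{F}}_p$ and let $f$ be a semistable fibration with
$\Sigma(f)=\{c_1,c_2,c_3,\infty\}$. Then there is a $q$ such that the Jacobian of
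$f$ is isogenous to the product of a constant abelian variety and of simple
factors, possibly repeated, of the Jacobian of $X_{q,P}$.
\end{theorem}

\begin{proof}
A simple factor $A$ of the Jacobian is either isogenous to a constant variety or
has trivial trace. Choose $q$ such that all factors of the second kind are of
four-point type over $\mathbb{F}_q(t)$. Let $A$ be one of them and let $L_\sigma$
be as in Proposition \ref{ranktwo}.

This representation is irreducible, has dimension two and has cyclotomic
determinant. It is unramified outside $\Sigma(f)$, and at each of the four points
it is the special representation without twist. By the Langlands correspondence
(\cite{L}, VI.9 and VII.3) it belongs to a cuspidal automorphic representation of
${\rm GL}_2$ with trivial central character and conductor $P\cdot\infty$, which is
the Steinberg representation at $\infty$. By Drinfeld's theorem (\cite{D},
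Theorem 2; see also \cite{G-R}, \S4) the Galois representations attached to these
are the constituents of the Tate module of the Jacobian $J$ of $X_0(P)$. The
theorem of Zarhin and Mori gives ${\rm Hom}(J,A)\neq0$. Now apply Lemma
\ref{drinfeld}.
\end{proof}

\begin{remarks}\label{compare}{\it Comparison with earlier work.}\\
{\rm (1). For $\deg P=3$, the genus of $X_0(P)$ and its reduction at $\infty$ are
described in \cite{G1}. The reduction of Drinfeld modular curves at the primes of
the level is studied in \cite{G2}. That these curves are hyperelliptic is also
known, see \cite{Sch}. We claim no novelty for these facts. Theorem \ref{modular}
is Drinfeld's theorem combined with Proposition \ref{ranktwo}.\\
(2). Before the substitution $y=x^q$, the discriminant $\Delta$ of \S\ref{s1} is
the symmetric polynomial by which M.~Kontsevich \cite{K} describes the Hecke
operators for the projective line with four marked points.\\
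(3). Descending along Frobenius until the Kodaira--Spencer map is non-zero, as in
step (b) of Proposition \ref{descent}, is a device of Szpiro \cite{Sz}. Proposition
\ref{ample}, and the implication (iii)$\Rightarrow$(i) of Theorem \ref{main} which
rests on it, are new as far as we know.}
\end{remarks}

\begin{small}
\begin{thebibliography}{SGA7}
\bibitem[B1]{B1} A.~Beauville, {\it Le nombre minimum de fibres singuli\`eres
d'une courbe stable sur $\mathbb{P}^1$}, Ast\'erisque 86 (1981), 97--108.
\bibitem[B2]{B2} A.~Beauville, {\it Les familles stables de courbes elliptiques
sur $\mathbb{P}^1$ admettant quatre fibres singuli\`eres}, C.~R.~Acad.~Sci.~Paris
294 (1982), 657--660.
\bibitem[C-S]{C-S} W.~Crawley-Boevey and P.~Shaw, {\it Multiplicative
preprojective algebras, middle convolution and the Deligne--Simpson problem},
Adv.~Math.~201 (2006), 180--208.
\bibitem[D]{D} V.G.~Drinfeld, {\it Elliptic modules}, Math.~USSR Sbornik 23
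(1974), 561--592.
\bibitem[F-C]{F-C} G.~Faltings and C.-L.~Chai, {\it Degeneration of abelian
varieties}, Springer, 1990.
\bibitem[G1]{G1} E.-U.~Gekeler, {\it Automorphe Formen \"uber $\mathbb{F}_q(T)$
mit kleinem F\"uhrer}, Abh.~Math.~Sem.~Univ.~Hamburg 55 (1985), 111--146.
\bibitem[G2]{G2} E.-U.~Gekeler, {\it \"Uber Drinfeld'sche Modulkurven vom
Hecke-Typ}, Compositio Math.~57 (1986), 219--236.
\bibitem[G-R]{G-R} E.-U.~Gekeler and M.~Reversat, {\it Jacobians of Drinfeld
modular curves}, J.~reine angew.~Math.~476 (1996), 27--93.
\bibitem[K]{K} M.~Kontsevich, {\it Notes on motives in finite characteristic},
Progr.~Math.~270, Birkh\"auser, 2009, 213--247.
\bibitem[L]{L} L.~Lafforgue, {\it Chtoucas de Drinfeld et correspondance de
Langlands}, Invent.~Math.~147 (2002), 1--241.
\bibitem[Liu]{Liu} Q.~Liu, {\it Algebraic geometry and arithmetic curves}, Oxford
University Press, 2002.
\bibitem[N]{N} K.V.~Nguyen, {\it A remark on semi-stable fibrations over
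$\mathbb{P}^1$ in positive characteristic}, Compositio Math.~112 (1998), 41--44.
\bibitem[R]{R} D.~R\"ossler, {\it On the group of purely inseparable points of an
abelian variety defined over a function field of positive characteristic},
Comment.~Math.~Helv.~90 (2015), 23--32.
\bibitem[Sch]{Sch} A.~Schweizer, {\it Hyperelliptic Drinfeld modular curves}, in:
Drinfeld modules, modular schemes and applications, World Scientific, 1997,
330--343.
\bibitem[SGA1]{SGA1} A.~Grothendieck, {\it Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math.~224, Springer, 1971.
\bibitem[SGA7]{SGA7} A.~Grothendieck, {\it Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math.~288, Springer, 1972.
\bibitem[Sz]{Sz} L.~Szpiro, {\it Propri\'et\'es num\'eriques du faisceau dualisant
relatif}, Ast\'erisque 86 (1981), 44--78.
\bibitem[T]{T} S.-L.~Tan, {\it The minimal number of singular fibers of a
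semistable curve over $\mathbb{P}^1$}, J.~Algebraic Geom.~4 (1995), 591--596.
\bibitem[Z]{Z} Yu.G.~Zarhin, {\it Abelian varieties over fields of finite
characteristic}, Cent.~Eur.~J.~Math.~12 (2014), 659--674.
\end{thebibliography}
\end{small}

\end{document}
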